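# Exact Memorization and Generalization Times for Generative Diffusion on a Non-Linear Hidden Manifold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a diffusion model driven by the empirical score of $P=e^{\alpha N}$ points from the non-linear Hidden Manifold Model, with ambient dimension $N$ and latent dimension $D=\alpha_DN$. Achilli et al. described this process through an onset time $t_o$, a collapse time $t_c$ and a generalization time $t_g$. Their values of $t_o$ and $t_g$ rest on a replica-symmetric ansatz, and their ordering of the three times rests on numerical solutions.

For every bounded, smooth, increasing activation, we prove that the ansatz is exact once $\alpha_D$ is below a threshold depending only on the activation. This holds at every time and for every $\alpha>0$. We obtain exact formulas for the three times and prove that $t_g\le C\alpha_Dt_c<t_c<t_o$.

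We also find a universal law. For every $\alpha_D<1$, as $\alpha\to\infty$,
$$t_g:t_c:t_o\ \longrightarrow\ \alpha_D:1:e ,$$
and the activation enters only through an explicit common prefactor. The same law holds for $\alpha_D\to0$ at fixed $\alpha$. This proves the conjectured plateau of $t_o/t_c$ on non-linear manifolds and shows that its height is $e$.

## 1 Introduction

Diffusion models generate data by reversing a noising process [1]. When the drift is the score of the noised training set, every trajectory ends on a training point. Biroli et al. [2] showed that, with exponentially many points in high dimension, this memorization sets in through the condensation transition of a Random Energy Model (REM) [3]. The same mechanism governs the capacity of dense associative memories [4].

The starting point of this paper is the work of Achilli, Ambrogioni, Lucibello, Mézard and Ventura [5], who introduced the sequence $t_g<t_c<t_o$ for the Hidden Manifold Model (HMM) [6]. For a non-linear activation they used the replica-symmetric (RS) ansatz and solved its equations numerically. They saw $t_o/t_c$ level off as $\alpha_D\to0$ for linear manifolds, and conjectured the same for non-linear ones.

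Of the three times, $t_c$ is the best understood. George, Veiga and Macris [7] expressed it through the Bayes-optimal free energy of Barbier et al. [8]. Hunt, Kamb and Ganguli [9] gave a general criterion in terms of mutual information. The other two times involve a *mismatched* problem, in which noiseless data are compared through a Gaussian kernel, so the Bayes-optimal theory does not apply. Biroli and Mézard [10] showed that the optimal kernel width lies in the glassy phase under a slope condition on a rate function, which they verified for Gaussian data.

The mismatched problem is a perceptron with a non-convex loss. It is therefore outside the classical RS theorems for convex losses [11, 12]. Recent work gives Parisi-type formulas and bounds for non-convex perceptrons (see [13–15] and references there). We do not use those results. Our task is to show that the symmetry is unbroken at the points that determine $t_o$ and $t_g$, however low the temperature.

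The paper proceeds as follows.

- Sections 2 and 3 fix the data model and define the three times.
- Section 4 solves the auxiliary REM for small $\alpha_D$ (Theorem 1). This is the main technical result.
- Section 5 treats memorization. It gives a short proof of the known formula for $t_c$ and determines $t_o$.
- Section 6 determines $t_g$ and identifies it with the squared distance per coordinate from a fresh sample to the training set.
- Section 7 proves the ordering of the three times, closed forms for small $\alpha_D$, and the universal law $\alpha_D:1:e$.

The longer proofs are in the appendices.

## 2 Data on a Hidden Manifold

The training points are $\xi^\mu=\Phi(z^\mu)$, $\mu=1,\dots,P$, where
$$\Phi(z)=g\big(Fz/\sqrt D\big),\qquad z^\mu\sim\mathcal N(0,I_D).$$
The matrix $F\in\mathbb R^{N\times D}$ has i.i.d. standard Gaussian entries and rows $F_i$. We write $p_0$ for the law of $\Phi(z)$ given $F$. We take $N\to\infty$ with $D/N\to\alpha_D\in(0,1)$ and $P=\lceil e^{\alpha N}\rceil$, and set $\kappa=\alpha/\alpha_D$.

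**Assumption.** The activation $g$ is $C^3$, satisfies $g'>0$, and $g,g',g'',g'''$ are bounded.

Examples are $\tanh$, erf and the sigmoid. We put $L=\max(1,\|g'\|_\infty)$ and $\log_+=\max(\log,0)$. The letters $a,h,y$ denote independent standard Gaussians. Constants $c,C>0$ depend only on $g$ unless stated otherwise. Limits of random quantities are in probability, and "w.h.p." means with probability tending to one. We use freely that $\|F\|\le3\sqrt N$ w.h.p.

## 3 Diffusion with the Empirical Score

### 3.1 Forward and Reverse Processes

The forward process is $x_t=x_0+W_t$. Started from the training set, it has density
$$p_t^{emp}(x)=\frac1{P(2\pi t)^{N/2}}\sum_\mu e^{-|x-\xi^\mu|^2/2t}.$$
Its score is $(\sum_\mu w_\mu\xi^\mu-x)/t$, where the weights $w_\mu(x,t)\propto e^{-|x-\xi^\mu|^2/2t}$ sum to one.

The reverse process, started from $p^{emp}_{t_f}$, has the law of the forward process run backwards. A trajectory that ends at $\xi^1$ is thus at $x_t=\xi^1+\sqrt t\,\omega$, with $\omega\sim\mathcal N(0,I_N)$. We write $\beta=1/t$.

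### 3.2 The Three Times

The following definitions make those of [5] precise.

- **Collapse time.** $w_1(x_t,t)\to1$ for $t<t_c$, and $w_1(x_t,t)\to0$ for $t>t_c$.
- **Onset time.** $w_1(\xi^1,t)\to1$ for $t<t_o$, and $w_1(\xi^1,t)\to0$ for $t>t_o$.
- **Generalization time.** $t_g$ is the limit of the minimizers of
$$\mathcal L_N(t)=-\frac1N\,\mathbb E\log p_t^{emp}(x),$$
where $x\sim p_0$ is a fresh sample. This is the time-dependent part of the Kullback–Leibler divergence used in [5].

## 4 The Auxiliary Random Energy Model

Fix a reference point $\Phi(z_0)$ with $z_0\sim\mathcal N(0,I_D)$. Let $U(z)=|\Phi(z)-\Phi(z_0)|^2/N$, which is bounded. Define
$$J_N(u)=-\frac1N\log\mathbb P_z\big(U(z)\le u\big),\qquad K_N(\beta)=-\frac1N\log\mathbb E_z\,e^{-N\beta U(z)/2}.$$
The generating function used in [5] for $t_o$ and $t_g$ is $\zeta_t(\lambda)=-\lim\mathbb EK_N(\lambda/t)$.

The first step is a standard REM estimate (compare [4, 10, 16]), in a form that needs no convexity of $J_N$.

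**Lemma 1.** *Let $U_1,\dots,U_P$ be independent copies of $U(z)$ given $F,z_0$. Set $\phi_N(\alpha)=\inf\{J_N(u)+\beta u/2:J_N(u)\le\alpha\}$. For fixed $\beta$ and $0<\eta<\alpha$, w.h.p.*
$$\phi_N(\alpha+\eta)-\eta\le-\frac1N\log\frac1P\sum_\mu e^{-N\beta U_\mu/2}\le\phi_N(\alpha-\eta)+\eta .$$
*Moreover, w.h.p. $J_N(\min_\mu U_\mu)\le\alpha+\eta$, and $\min_\mu U_\mu\le u$ for any given $u$ with $J_N(u)\le\alpha-\eta$.*

It remains to compute $J_N$ and $K_N$. We describe $z$ by its component $m\in\mathbb R$ along $z_0$ and its squared transverse norm $r>0$, both normalized by the dimension. Put
$$\rho^2=(1-m)^2+r,\qquad s=\tfrac12(m^2+r-1-\log r),\qquad d=\mathbb E\big[g(ma+\sqrt r\,y)-g(a)\big]^2 .$$
The RS potential is
$$\mathcal K(\beta,m,r)=\alpha_Ds-\min_{0\le q<1}\Big\{\psi(q)+\frac{\alpha_D}2\Big[\frac q{1-q}+\log(1-q)\Big]\Big\},\tag{1}$$
$$\psi(q)=\mathbb E_{a,h}\log\mathbb E_y\exp\Big(-\frac\beta2\Big[g\big(ma+\sqrt{rq}\,h+\sqrt{r(1-q)}\,y\big)-g(a)\Big]^2\Big).$$
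Up to sign, this is the expression of [5, App. D.2] after its conjugate parameters are eliminated, with $q_d=m^2+r$ and $q_0=m^2+rq$.

The associated distance and entropy cost are
$$\mathcal E=2\,\partial_\beta\mathcal K,\qquad \mathcal S=\mathcal K-\beta\mathcal E/2 .$$
Given constants $R,B$, we call $(\beta,m,r)$ *admissible* if $\beta\ge0$, $\rho\le R$ and $\beta\rho^2\le B\alpha_D$.

**Theorem 1.** *There are $R,B,\alpha_0>0$, depending only on $g$, such that the following holds for $\alpha_D<\alpha_0$. The functions $\mathcal E,\mathcal S$ are well defined and continuous on admissible triples, and for all $\beta,u>0$,*
$$K_N(\beta)\to K(\beta)=\min_{m,r}\mathcal K(\beta,m,r),\tag{2}$$
$$J_N(u)\to J(u)=\min\{\mathcal S:\ (\beta',m,r)\text{ admissible},\ \mathcal E\le u\}.\tag{3}$$
*The function $J$ decreases from $+\infty$ to $0$, strictly as long as it is positive. It satisfies*
$$0\le J(u)-J(u')\le C\alpha_D\log(u'/u)\qquad(u<u').\tag{4}$$

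The threshold $\alpha_0$ does not depend on $\beta$. The reason is that lowering the temperature confines $z$ near $z_0$, so that only $\beta\rho^2=O(\alpha_D)$ contributes. In that region the curvature of the transverse sphere dominates the non-convex part of the energy. The proof is in Appendices B–D.

For $\alpha_D<\alpha_0$, let $u_\alpha$ be the unique solution of $J(u_\alpha)=\alpha$. Since $J_N$ is monotone and $J$ is continuous, the convergence (3) is locally uniform. Lemma 1 then gives
$$\min_\mu U_\mu\to u_\alpha,\qquad -\frac1N\log\frac1P\sum_\mu e^{-N\beta U_\mu/2}\to\min_{u\ge u_\alpha}\big[J(u)+\beta u/2\big].\tag{5}$$

## 5 Memorization of the Training Set

### 5.1 Collapse Time

Let $\mathcal I_t(q)$ be the mutual information, conditional on $h$, between $y$ and $g(\sqrt q\,h+\sqrt{1-q}\,y)+\sqrt t\,a$. The RS theorem for generalized linear models [8], specialized to a Gaussian prior and a bounded continuous activation with Gaussian noise, states that
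$$\frac1NI(z^1;x_t\mid F)\to I(t)=\min_{0\le q<1}\Big\{\frac{\alpha_D}2\big[-\log(1-q)-q\big]+\mathcal I_t(q)\Big\}.\tag{6}$$

**Proposition 2.** *For all $\alpha_D<1$ and $\alpha>0$, the collapse time exists and is the unique solution of $I(t_c)=\alpha$.*

This formula is due to [5, 7], and the general criterion to [2, 9]. We need it as a theorem about the weights, so Appendix A gives a short proof by the usual random-coding argument [17]. By Bayes' rule, $\mathbb Ew_1(x_t,t)=\mathbb E\sum_\mu w_\mu(x_t,t)^2$. Hence $t_c$ is also the condensation time.

### 5.2 Onset Time

**Theorem 3.** *For $\alpha_D<\alpha_0$ and every $\alpha>0$, the onset time exists and is the unique solution of*
$$\min_{m,r}\mathcal K(1/t_o,m,r)=\alpha .$$
*For $t<t_o$, w.h.p. $p_t^{emp}$ has a strict local maximum exponentially close to $\xi^1$.*

*Proof.* By Laplace's method, $K(\beta)=\min_u[J(u)+\beta u/2]$. This function is concave, non-decreasing and unbounded, with $K(0)=0$. It is therefore strictly increasing.

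Take $z_0=z^1$. Then $1/w_1(\xi^1,t)-1=\sum_{\mu\ge2}e^{-N\beta U_\mu/2}$. If $K(\beta)>\alpha$, this sum is exponentially small by (5). If $K(\beta)<\alpha$, the minimizing $u$ has $J(u)<\alpha$, so it is allowed in (5) and the sum is exponentially large.

For $t<t_o$, moving $x$ within the unit ball around $\xi^1$ changes each ratio $w_\mu/w_1$ by a factor $e^{O(\sqrt N)}$. So $1-w_1$ stays exponentially small in this ball. The Hessian of $\log p_t^{emp}$ is $-I_N/t+\mathrm{Cov}_w(\xi)/t^2$, which is then at most $-I_N/2t$. The gradient at $\xi^1$ is exponentially small, and the last claim follows. ∎

## 6 Generalization to Fresh Samples

**Theorem 4.** *For $\alpha_D<\alpha_0$ and every $\alpha>0$, the generalization time exists and*
$$t_g=\lim_{N\to\infty}\ \min_\mu\frac{|x-\xi^\mu|^2}N=\min\{\mathcal E:\ (\beta,m,r)\text{ admissible},\ \mathcal S\le\alpha\},$$
*where $x\sim p_0$ is a fresh sample. The optimal value of $\lim\mathcal L_N$ is $\alpha+\frac12\log(2\pi e\,t_g)$.*

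*Proof.* Let $\theta(x)=x-1-\log x$, which is non-negative and vanishes only at $x=1$. By (5) and bounded convergence,
$$\mathcal L_N(t)\to\tfrac12\log(2\pi e)+\min_{u\ge u_\alpha}\Big[J(u)+\tfrac12\log u+\tfrac12\theta(u/t)\Big].\tag{7}$$
Decrease $\alpha_0$ so that $C\alpha_0<1/2$ in (4). Then $J(u)+\frac12\log u$ is strictly increasing, which is the slope condition of [10]. The right side of (7) therefore has its unique minimum at $t=u=u_\alpha$.

The convergence is locally uniform, since $\mathcal L_N(t)-\frac12\log(2\pi t)$ is uniformly Lipschitz in $\beta$. Also $\mathcal L_N(t)\ge\frac12\log(2\pi t)+\mathbb E\min_\mu U_\mu/2t$, which keeps the minimizers in a compact subset of $(0,\infty)$. Hence they converge to $u_\alpha$. The two expressions for $u_\alpha$ come from (5) and (3). ∎

In [5], $t_g$ is computed from the Legendre transform of $\zeta_t$, which sees only the convex envelope of $J$. Theorem 4 takes this transform at fixed $(m,r)$ and needs no convexity.

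## 7 Relations between the Three Times

### 7.1 Highly Structured Data

For small $\alpha_D$ the formulas reduce to minimizations of plain Gaussian averages. Let $\Gamma(q)=\mathbb E_h\mathrm{Var}_y\,g(\sqrt q\,h+\sqrt{1-q}\,y)$ and
$$k(\tau)=\min_{m,r}\Big[s+\frac{\tau d}2\Big],\qquad i(\tau)=\frac12\min_{0\le q<1}\big[-\log(1-q)-q+\tau\Gamma(q)\big],\qquad u_0(\kappa)=\min_{s\le\kappa}d .$$

**Theorem 5.** *For $\alpha_D<\alpha_0$ and every $\alpha>0$,*
$$t_g\le C\alpha_D\,t_c<t_c<t_o .$$
*For each $\kappa_0>0$, uniformly in $\kappa\ge\kappa_0$,*
$$t_o=\frac{1+O(\alpha_D)}{\alpha_D\,k^{-1}(\kappa)},\qquad t_c=\frac{1+O(\alpha_D)}{\alpha_D\,i^{-1}(\kappa)},\qquad t_g=(1+O(\alpha_D))\,u_0(\kappa).$$

So the best stopping time lies inside the memorization phase for every exponential sample size, and $t_g/t_c$ vanishes at least linearly in $\alpha_D$. The proof is in Appendix E.

### 7.2 Universal Ratios

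Define
$$v=\mathbb E\,g'(a)^2,\qquad \Lambda=\min_{x>0}\Big\{\frac1{\alpha_D}\mathbb E\log\big(1+x\,g'(a)^2\big)-\log x-1\Big\}.$$
Appendix F identifies $\Lambda$ as the limit of $D^{-1}\log\det(A^\top A)$, where $A$ is the Jacobian of $\Phi$ at a typical point.

For $\alpha_D\ge\alpha_0$ we do not prove that $t_o$ and $t_g$ exist as sharp limits. In that range, $t_o$ below stands for either of $\sup\{t:w_1(\xi^1,t)\to1\}$ and $\inf\{t:w_1(\xi^1,t)\to0\}$. Likewise $t_g$ stands for any limit point of minimizers of $\mathcal L_N$.

**Theorem 6.** *(a) Fix any $\alpha_D\in(0,1)$. As $\alpha\to\infty$,*
$$t_c\sim e^{\Lambda-2\alpha/\alpha_D},\qquad \frac{t_o}{t_c}\to e,\qquad\frac{t_g}{t_c}\to\alpha_D .$$
*(b) If $\alpha_D\to0$ and $\kappa\to\infty$, in particular if $\alpha_D\to0$ at fixed $\alpha$, then*
$$t_c\sim\frac v{\alpha_D}\,e^{-2\alpha/\alpha_D},\qquad\frac{t_o}{t_c}\to e,\qquad\frac{t_g}{t_c}\sim\alpha_D .$$

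Part (b), proved in Appendix E, settles the plateau conjecture of [5]. Part (a) is proved in Appendix F and does not use Theorem 1. It shows that postponing collapse to a small time $t$ requires $\log P=\frac D2\big(\log\frac1t+\Lambda+o(1)\big)$.

## 8 Conclusions

For highly structured data, the three-time description of [5] is now a theorem on non-linear manifolds. Along the reverse process:

- At $t_o$, typical training points become local maxima of $p_t^{emp}$. The RS formula for this time is exact.
- At $t_c<t_o$, a single training point takes all the weight along a typical trajectory.
- At $t_g\le C\alpha_Dt_c$, the noise variance equals the squared distance per coordinate from a fresh sample to the training set. The fit to $p_0$ is best at this time.

When $\log P\gg D$, the three times stand in the ratio $\alpha_D:1:e$, whatever the activation in our class.

The threshold $\alpha_0$ is not explicit. We have not determined $t_o$ and $t_g$ when $\alpha_D\ge\alpha_0$ and $\alpha$ is of order one, where replica symmetry might break. Activations such as ReLU or sign are not covered.

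## Appendix A. REM Estimate and Collapse Time

### A.1 Proof of Lemma 1

Condition on $F,z_0$ and let $Q(u)=e^{-NJ_N(u)}$. If $J_N(u)\le\alpha-\eta$, the number of $U_\mu\le u$ is binomial with mean at least $e^{\eta N}$. By Chebyshev's inequality it exceeds $PQ(u)/2$ w.h.p. A nearly optimal $u$ gives the upper bound.

For the lower bound, note that $\mathbb P(Q(U)\le x)\le x$. With $x=e^{-N(\alpha+\eta)}$, w.h.p. every $U_\mu$ satisfies $Q(U_\mu)\ge x$. On the set $\{Q(U)\ge x\}$ we have $e^{-N\beta U/2}\le e^{-N\phi_N(\alpha+\eta)}/Q(U)$. Also $\mathbb E[1/Q(U);\,Q(U)\ge x]\le1+\log(1/x)$. Markov's inequality concludes. ∎

### A.2 Bounds on the Scalar Channel

Let $p_T=\mathbb P(|y|\le T)$, and let $\nu_T$ be the entropy power of $y$ conditioned on $|y|\le T$. Both tend to $1$ as $T\to\infty$. Put $\ell_T(h)=\min_{|y|\le T}g'(\sqrt q\,h+\sqrt{1-q}\,y)$. Then
$$\frac{p_T}2\,\mathbb E_h\log\big(1+\nu_T\beta(1-q)\ell_T(h)^2\big)\le\mathcal I_t(q)\le\frac12\,\mathbb E_h\log\big(1+\beta\,\mathrm{Var}_y\,g(\sqrt q\,h+\sqrt{1-q}\,y)\big).\tag{8}$$
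The upper bound is the Gaussian maximum-entropy bound. For the lower bound, condition on $\mathbf 1\{|y|\le T\}$. This cannot increase the information, because the indicator is a function of $y$. Then apply the entropy power inequality.

Keeping only $|h|\le T$ gives a constant $c_T>0$ such that
$$\mathcal I_t(q)\ge\tfrac12p_T^2\log\big(1+c_T\beta(1-q)\big).\tag{9}$$

### A.3 Proof of Proposition 2

As a function of $\beta$, $I$ is concave and non-decreasing, and it tends to $0$ as $\beta\to0$. It is unbounded by (9). So $I(t)=\alpha$ has exactly one solution.

Let $p_t$ be the convolution of $p_0$ with $\mathcal N(0,tI_N)$, and let $\Delta=\Phi(z)-\Phi(z^1)$. The information density is
$$\iota=\log\frac{\mathcal N(x_t;\xi^1,tI_N)}{p_t(x_t)}=-\log\mathbb E_z\,e^{\sqrt\beta\,\omega\cdot\Delta-\beta|\Delta|^2/2}.$$
By (6), $\mathbb E\iota/N\to I(t)$. Since $g$ and $g'$ are bounded, its gradient in $(F,z^1,\omega)$ satisfies
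$$|\nabla\iota|^2\le C_t\,(N+|\omega|^2)\Big(1+\frac{\|F\|^2+|z^1|^2+\langle|z|^2\rangle}D\Big),$$
where $\langle\cdot\rangle$ is the posterior average. A posterior sample is marginally standard Gaussian, so $\mathbb E|\nabla\iota|^2=O(N)$. The Gaussian Poincaré inequality gives $\iota/N\to I(t)$.

If $I(t)>\alpha$, then $\mathbb E[1/w_1-1\mid F,z^1,x_t]=(P-1)e^{-\iota}\to0$. Hence $w_1\to1$.

If $I(t)<\alpha$, write $w_1=e^\iota/(PY)$ with $Y=p_t^{emp}(x_t)/p_t(x_t)$. By exchangeability, $Y$ has the same law as when $x_t$ is drawn from $p_t^{emp}$. Thus $\mathbb P(Y\le e^{-\eta N})\le e^{-\eta N}$ for every $\eta>0$, and $w_1\to0$. ∎

## Appendix B. Localization and Contraction

### B.1 A Uniform Law of Large Numbers

**Lemma B.1.** *For $A,\varepsilon>0$ there is $\alpha_1>0$ with the following property. Let $\alpha_D<\alpha_1$, and let $f:\mathbb R^3\to\mathbb R$ be locally Lipschitz with $|f|+|\nabla f|\le A(1+|x|^2)$. Then w.h.p., for all $M\le N$ and all unit vectors $n_1,n_2,n_3$,*
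$$\Big|\sum_{i\le M}\big[f(F_i\cdot n_1,F_i\cdot n_2,F_i\cdot n_3)-\mathbb Ef\big]\Big|\le\varepsilon N .$$

*Proof.* A cutoff at radius $T\ge1$ gives $f=f_1+f_2$. Here $f_1$ is bounded and Lipschitz, and $|f_2|\le8A(|x|-T/2)_+^2$. Choose $T$ so that the mean of this bound is below $\varepsilon/100$ for all $(n_j)$.

Write $x_i=(F_i\cdot n_j)_{j\le3}$. For fixed $(n_j)$, apply Hoeffding's inequality to $f_1$. Apply Gaussian concentration to $Y=(\sum_i(|x_i|-T/2)_+^2)^{1/2}$, which is $\sqrt3$-Lipschitz in $F$. This gives the claim with $\varepsilon/2$, except with probability $e^{-c(A,\varepsilon)N}$.

When $\|F\|\le3\sqrt N$, both $N^{-1}\sum_{i\le M}f_1(x_i)$ and $Y/\sqrt N$ are $C(A,\varepsilon)$-Lipschitz in $(n_j)$. A union bound over $M$ and over a net of $e^{C(A,\varepsilon)D}$ triples finishes the proof. ∎

### B.2 The Relevant Values of $(m,r)$

Let $\rho_1=\min(\rho,1)$. We claim that, for some $c_1\in(0,1]$,
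$$\frac{\beta d}2-C\beta^2\rho^4\le-\psi(0)\le\mathcal K-\alpha_Ds\le\frac{\beta d}2,\qquad -\psi(0)\ge c_1\log(1+\beta\rho_1^2).\tag{10}$$

Put $\delta=(m-1)a+\sqrt r\,y$, so that $|g(a+\delta)-g(a)|\le L|\delta|$. The first inequality follows from $\log x\le x-1$ and $e^{-x}\le1-x+x^2/2$. The second is the choice $q=0$ in (1). The third is Jensen's inequality, since the square bracket in (1) is non-negative.

For the last one, take $\frac12\le|a|\le1$. Then $|g(a+\delta)-g(a)|\ge c\min(|\delta|,1)$. We also have $\mathbb P_y(|\delta|\le x\rho)\le Cx$ for all $x>0$. Indeed, either the variance of $\delta$ is at least $\rho^2/2$, or its mean has modulus at least $\rho/\sqrt8$. In both cases its density on $[-\rho/8,\rho/8]$ is at most $C/\rho$. Therefore
$$\mathbb E_y\,e^{-\beta[g(a+\delta)-g(a)]^2/2}\le\int_0^1e^{-c\beta\rho_1^2x^2}dx\le(1+c'\beta\rho_1^2)^{-1/2}.$$
The other values of $a$ contribute non-negatively to $-\psi(0)$, and (10) follows. Letting $\beta\to0$ also gives $d\ge2c_1\rho_1^2$.

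Now put $\tau=\beta/\alpha_D$ and assume $\alpha_D\le c_1$. By concavity, $c_1\log(1+\alpha_Dx)\ge\alpha_D\log(1+c_1x)$. Also $s\ge\rho^2/4-\log\rho_1-1$. Treating $\tau\ge1$ and $\tau<1$ separately, we get
$$s-\frac{\psi(0)}{\alpha_D}\ge s+\log(1+c_1\tau\rho_1^2)\ge\tfrac12\log_+\tau+\tfrac12\log_+(\tau\rho_1^2)+\frac{\rho^2}4-C.\tag{11}$$
We can therefore fix $R,B_0\ge2$, depending only on $g$, such that
$$\rho>R\ \text{ or }\ \tau\rho^2>B_0\quad\Longrightarrow\quad s-\frac{\psi(0)}{\alpha_D}\ge\tfrac12\log_+\tau+L^2+2.\tag{12}$$
We compare such points with the *trial points* $m=\sqrt{1-r}$, $r\le1$, which satisfy
$$s=-\tfrac12\log r,\qquad\rho^2\le2r,\qquad d\le2L^2r.\tag{13}$$

### B.3 Contraction towards the Reference Point

Define $J_N^*\ge J_N$ like $J_N$, with the added constraint $|z-z_0|\le(R+1)\sqrt D$.

**Lemma B.2.** *There is $C_1=C_1(g)$ such that, for small $\alpha_D$, w.h.p. $J_N^*(u)\le J_N^*(u')+C_1\alpha_D\log(u'/u)$ for all $u<u'$.*

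*Proof.* Let $n_0=z_0/|z_0|$ and $z-z_0=\varrho\sqrt D\,n$, with $|n|=1$ and $\varrho\le R+1$. Put $a_i=F_i\cdot z_0/\sqrt D$ and $\delta_i=\varrho F_i\cdot n$. Then
$$(z-z_0)\cdot\nabla U=\frac2N\sum_ig'(a_i+\delta_i)\,\delta_i\,\big[g(a_i+\delta_i)-g(a_i)\big].$$
Every term is non-negative. Those with $|F_i\cdot n_0|\le2$ and $|F_i\cdot n|\le2$ are at least $c\delta_i^2$.

Apply Lemma B.1 to $f=\chi(x_1)\chi(x_2)x_2^2$, where $\chi$ is Lipschitz and $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. The mean of $f$ is bounded below uniformly in $n_0\cdot n$. Hence $(z-z_0)\cdot\nabla U\ge c\varrho^2$. Since $U\le9L^2\varrho^2$, we obtain $(z-z_0)\cdot\nabla U\ge c_2U$.

For $\lambda\in(0,1)$, the map $z\mapsto z_\lambda=z_0+\lambda(z-z_0)$ therefore satisfies $U(z_\lambda)\le\lambda^{c_2}U(z)$. Its Jacobian is $\lambda^D$, and $|z_\lambda|^2\le|z|^2+(1-\lambda)|z_0|^2$. When $|z_0|^2\le2D$, it multiplies Gaussian measures by at least $\lambda^De^{-(1-\lambda)D}\ge\lambda^{2D}$. Take $\lambda^{c_2}=u/u'$ and $C_1=3/c_2$. ∎

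From now on we set $B=2B_0(C_1+1)$.

## Appendix C. Replica Symmetry at Fixed $(m,r)$

Write $F_i=(a_i,G_i)\in\mathbb R\times\mathbb R^{D-1}$ in an orthonormal basis that starts with $n_0$. Let $\sigma$ be uniform on the unit sphere of $\mathbb R^{D-1}$, and put $S_i=G_i\cdot\sigma$. Define
$$V(a,x)=-\frac\beta2\big[g(ma+\sqrt r\,x)-g(a)\big]^2,\qquad H_M(\sigma)=\sum_{i\le M}V(a_i,S_i),\qquad Z_M=\mathbb E_\sigma e^{H_M}.$$

**Proposition C.1.** *There is $\alpha_0(g)>0$ such that, if $\alpha_D<\alpha_0$, $\rho\le R$ and $b:=\beta\rho^2\le2B\alpha_D$, then the minimizer in (1) is unique and $-N^{-1}\log Z_N\to\mathcal K-\alpha_Ds$.*

The proof combines the cavity method in the number of constraints, as in [11], with a curvature argument. The latter was used for spherical spin glasses by Gheissari and Jagannath [18].

We may assume $b>0$. Primes denote derivatives in the second argument. For fixed parameters, $V$ and $V'$ are bounded. Since $r\le\rho^2$ and $|g(ma+\sqrt r\,x)-g(a)|\le L\rho(|a|+|x|)$, direct differentiation gives
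$$|V'|+|\partial_aV'|\le Cb(1+|a|+|x|),\qquad|V''|+|\nabla V''|\le Cb.\tag{14}$$

### C.1 Concentration of the Overlap

For a unit vector $n\perp\sigma$, the Riemannian Hessian on the sphere is
$$\mathrm{Hess}\,H_M(n,n)=\sum_{i\le M}\big[V''(a_i,S_i)(G_i\cdot n)^2-V'(a_i,S_i)S_i\big].$$
Each term has mean zero, by Gaussian integration by parts. By (14), Lemma B.1 applies to these terms divided by $b$. With $\varepsilon=1/(5B)$, it gives $\mathrm{Hess}\,H_M\le D/2$ w.h.p., for all $M$ and $\sigma$.

The sphere has Ricci curvature $D-3$. The Bakry–Émery criterion [19] states that $\mathrm{Ric}-\mathrm{Hess}\,H\ge\gamma>0$ implies $\mathrm{Var}(f)\le\gamma^{-1}\langle|\nabla f|^2\rangle$ for the measure proportional to $e^H$. So under the Gibbs measure $\langle\cdot\rangle_M$, the covariance matrix of $\sigma$ is at most $3/D$.

Let $\bar\sigma=\langle\sigma\rangle_M$ and $q_M=|\bar\sigma|^2$. For two independent replicas, we conclude that
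$$\mathbb E\big\langle(\sigma^1\cdot\sigma^2-q_M)^2+(\bar\sigma\cdot\sigma^1-q_M)^2\big\rangle_M\to0.\tag{15}$$
This limit and those below are uniform in $M\le N$.

### C.2 The Cavity Field

Let $(a,G)$ be a new row, and write $G\cdot\bar\sigma=\sqrt{q_M}\,h$. Let $\varphi$ be continuous with $|\varphi(a,x)|\le C_\varphi(1+|x|)$. Then
$$\mathbb E\Big(\langle\varphi(a,G\cdot\sigma)\rangle_M-\mathbb E_y\,\varphi\big(a,\sqrt{q_M}\,h+\sqrt{1-q_M}\,y\big)\Big)^2\to0.\tag{16}$$
To see this, expand the square and integrate over $(a,G)$ first. The result is the Gibbs average of a continuous function of the Gram matrix of $(\sigma^1,\sigma^2,\bar\sigma)$. This function vanishes when all off-diagonal entries equal $q_M$, so (15) applies.

Taking $\varphi=e^V$, which is bounded above and below, gives
$$\mathbb E\log Z_{M+1}-\mathbb E\log Z_M=\mathbb E\,\psi(q_M)+o(1).\tag{17}$$

### C.3 Uniqueness of the Saddle Point

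Let $\Theta(a,X)=\log\mathbb E_y\,e^{V(a,X+\sqrt{1-q}\,y)}$, evaluated at $X=\sqrt q\,h$. Let $[\cdot]$ be the corresponding tilted average over $x=X+\sqrt{1-q}\,y$. Then
$$\Theta'=[V'],\qquad\Theta''=[V'']+[V'^2]-[V']^2,\qquad[x]=X+(1-q)\Theta' .$$
Put $\Psi(q)=\mathbb E\,\Theta'^2$. The equation $\partial_q\Theta=-\frac12(\Theta''+\Theta'^2)$ and integration by parts in $h$ give
$$\frac{d\psi}{dq}=-\frac\Psi2,\qquad\frac{d\Psi}{dq}=\mathbb E\big(\Theta''^2-2\Theta'^2\Theta''\big).$$

For small $b$, the tilted law of $y$ is $\frac12$-strongly log-concave. Its Poincaré inequality and (14) give $|\Theta''|\le Cb$ and $[|x|]\le|h|+|\Theta'|+2$. The latter bound and (14) give $|\Theta'|\le Cb(1+|a|+|h|)$. Consequently $|d\Psi/dq|\le Cb^2<\alpha_D$ when $\alpha_0$ is small.

For $\vartheta\in[0,1]$, define $\mathcal G_\vartheta(q)=\vartheta\psi(q)+\frac{\alpha_D}2[\frac q{1-q}+\log(1-q)]$. Then
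$$2\,\frac{d\mathcal G_\vartheta}{dq}=\frac{\alpha_Dq}{(1-q)^2}-\vartheta\Psi(q).$$
This is strictly increasing, non-positive at $q=0$, and divergent as $q\to1$. So $\mathcal G_\vartheta$ has a unique minimizer $q^*(\vartheta)$, which is continuous in $\vartheta$. Moreover, the function
$$\Xi_\vartheta(q)=\big(q-q^*(\vartheta)\big)\big(\alpha_Dq-\vartheta(1-q)^2\Psi(q)\big)$$
is continuous on $[0,1]^2$ and positive unless $q=q^*(\vartheta)$.

### C.4 The Self-Consistency Equation

For a fixed vector $\bar\sigma$, the tangent field $\bar\sigma-(\bar\sigma\cdot\sigma)\sigma$ has divergence $-(D-2)\,\bar\sigma\cdot\sigma$. Write $V_i'=V'(a_i,S_i)$. Integration by parts on the sphere gives
$$\sum_{i\le M}\Big(\langle V_i'\rangle_M\langle S_i\rangle_M-\big\langle(\bar\sigma\cdot\sigma)V_i'S_i\big\rangle_M\Big)=(D-2)\,q_M .$$
By (15) and Cauchy–Schwarz, replacing $\bar\sigma\cdot\sigma$ by $q_M$ costs $o(N)$ in $L^1$.

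Let $\vartheta=M/N$. Multiply by $(q_M-q^*(\vartheta))/N$ and take expectations. By exchangeability, the sum can be replaced by $M$ times its last term.

The density of $\langle\cdot\rangle_M$ with respect to $\langle\cdot\rangle_{M-1}$ is proportional to $e^{V(a_M,S_M)}$ and is bounded. So (15) gives $q_M-q_{M-1}\to0$ in $L^2$. Now apply (16) to $e^V$, $V'e^V$, $xe^V$ and $xV'e^V$. The last term becomes $[V'][x]-q[V'x]$ at $q=q_{M-1}$, up to $o(1)$ in $L^1$.

We have $[V'x]=X\Theta'+(1-q)(\Theta''+\Theta'^2)$ and $\mathbb E\,X\Theta'=q\,\mathbb E\,\Theta''$. The terms in $\Theta''$ cancel, leaving
$$\mathbb E_{a,h}\big([V'][x]-q[V'x]\big)=(1-q)^2\Psi(q).$$
Thus $\mathbb E\,\Xi_{M/N}(q_{M-1})\to0$, and so $q_{M-1}-q^*(M/N)\to0$.

Summing (17) and using the envelope theorem,
$$\frac1N\mathbb E\log Z_N\to\int_0^1\psi(q^*(\vartheta))\,d\vartheta=\min_q\mathcal G_1(q)=\alpha_Ds-\mathcal K .$$
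Each row changes $\log Z_N$ by a bounded amount, so McDiarmid's inequality gives convergence in probability. ∎

In the range of Proposition C.1, $\mathcal K$ is concave in $\beta$, being a limit of concave functions. Since the minimizer is unique, $\partial_\beta\mathcal K$ exists and is continuous in $(\beta,m,r)$. In particular $\mathcal S\ge\alpha_Ds$. At $\beta=0$ we have $\mathcal E=d$ and $\mathcal S=\alpha_Ds$.

## Appendix D. Proof of Theorem 1

Write $z=\sqrt D\,(mn_0+\sqrt r\,\sigma)$. Under the Gaussian measure, $\sigma$ is uniform and independent of $(m,r)$. The pair $(m,r)$ satisfies a large deviation principle with speed $N$ and good rate function $\alpha_Ds$. Put
$$U_{m,r}(\sigma)=\frac1N\sum_i\big[g(ma_i+\sqrt r\,S_i)-g(a_i)\big]^2 .$$
W.h.p., $\sqrt U=\sqrt{U_{m,r}}+o(1)$ uniformly, and $\sqrt{U_{m,r}(\sigma)}$ is $3L$-Lipschitz in $(m,\sqrt r)$ for every $\sigma$.

We may therefore cover a large sublevel set of $s$ by finitely many small cells and compute exponential rates at one point of each cell. The errors vanish with the cell size. At every $(m,r)$, Markov's inequality conditional on $(a_i)$ gives
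$$\liminf\Big(-\frac1N\log Z_N\Big)\ge-\psi(0).\tag{18}$$

### D.1 The Generating Function

By (10) and (13), the trial point with $r=\min(1,1/\tau)$ has $\mathcal K\le\alpha_D(\frac12\log_+\tau+L^2)$.

Suppose $\rho>R$ or $\tau\rho^2>B_0$. By (10), (12) and (18), both $\mathcal K$ and the true rate exceed this value by at least $2\alpha_D$. At all remaining points, including the trial point, the true rate equals $\mathcal K$ by Proposition C.1. This proves (2). It also shows that the minimizer has $\rho\le R$ and $\tau\rho^2\le B_0$.

### D.2 The Rate Function

For $\gamma>0$, define
$$J^\gamma(u)=\min_{\text{admissible}}\big[\mathcal S+\gamma\alpha_D\log_+(\mathcal E/u)\big].$$
The minimum is attained, since a bound on $\mathcal S\ge\alpha_Ds$ bounds $r$ below and hence bounds $\beta$ above. The function $J^\gamma$ is continuous in $u$.

**Upper bound.** Take an admissible triple with $\beta>0$. Near $\beta$, the limit of $N^{-1}\log Z_N$ is differentiable. Hence $U_{m,r}$ concentrates at $\mathcal E$ under the Gibbs measure. Undoing the tilt gives
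$$\mathbb P_\sigma(U_{m,r}\le\mathcal E+\eta)\ge e^{-N(\mathcal S-\alpha_Ds+O(\eta))}.$$
For $\beta=0$ the same bound follows from $\mathbb E_\sigma U_{m,r}\to d$ and Markov's inequality. Thus $\limsup J_N^*(\mathcal E+\eta)\le\mathcal S$ for every $\eta>0$. Lemma B.2 now gives $\limsup J_N(u)\le J^{C_1}(u)$.

**Lower bound.** Fix $(m,r)$, and consider the rate of the event $U_{m,r}\le u$, including the cost $\alpha_Ds$. By Chernoff's bound, it is at least $\alpha_Ds-\psi(0)-\beta u/2$ for every $\beta$. It is also at least $\mathcal K-\beta u/2$ for every admissible $\beta$. We show that it is at least $J^{C_1+1}(u)$.

Suppose first that $\rho>R$ or $\rho^2>B_0u$. Taking $\beta=\alpha_D/u$ in (12), the rate exceeds $\alpha_D(\frac12\log_+\frac1u+L^2+1)$. The trial point with $r=\min(1,u/2L^2)$ and $\beta=0$ has $\mathcal E\le u$ and $\mathcal S\le\alpha_D(\frac12\log_+\frac1u+L^2)$. The claim follows in this case.

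Otherwise let $\bar\beta=B\alpha_D/\rho^2$, so that $\bar\beta\ge2(C_1+1)\alpha_D/u$. There are three possibilities.

- If $u\ge d$, take $\beta=0$. The rate is at least $\mathcal S$, and $\mathcal E\le u$.
- If $\mathcal E(\bar\beta)\le u<d$, choose $\beta\le\bar\beta$ with $\mathcal E(\beta)=u$. The rate is at least $\mathcal S(\beta)$.
- If $u<\mathcal E(\bar\beta)$, take $\beta=\bar\beta$. The rate is at least
$$\mathcal S+\frac{\bar\beta}2(\mathcal E-u)\ge\mathcal S+(C_1+1)\alpha_D\log(\mathcal E/u).$$

Hence $\liminf J_N(u)\ge J^{C_1+1}(u)$.

**Identification.** Since $J^{C_1}\le J^{C_1+1}$, the two functions are equal and $J_N$ converges to them. A minimizer for $J^{C_1+1}(u)$ must have $\mathcal E\le u$, since otherwise $J^{C_1}(u)$ would be strictly smaller. This proves (3). Inequality (4) is immediate from $J=J^{C_1}$.

### D.3 Strict Monotonicity

Chernoff's bound with (11) gives $J(u)\ge\alpha_D(\frac12\log_+\frac1u-C)$, so $J(0^+)=\infty$. Also $J(u)=0$ for large $u$.

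The function $\sqrt U$ is $3L/\sqrt D$-Lipschitz in $z$. The Gaussian isoperimetric inequality therefore gives, for $u<u'$,
$$\sqrt{2J(u')}\le\Big(\sqrt{2J(u)}-\frac{\sqrt{\alpha_D}}{3L}\big(\sqrt{u'}-\sqrt u\big)\Big)_+ .$$
So $J$ is strictly decreasing while it is positive. ∎

## Appendix E. Small Latent Dimension: Proofs of Theorems 5 and 6(b)

We decrease $\alpha_0$ when needed, and keep the notation $\beta=1/t=\alpha_D\tau$.

### E.1 Expansions

The minimizer in (2) has $\beta\rho^2\le\alpha_D\min(B_0,R^2\tau)$. So (10) gives
$$0\le\alpha_Dk(\tau)-K(\beta)\le C\alpha_D^2\min(\tau^2,1).\tag{19}$$

For a scalar Gaussian channel with input $X$ and output $Y$, the first two derivatives of the information in $\beta$ are $\frac12\mathbb E\,\mathrm{Var}(X|Y)$ and $-\frac12\mathbb E\,\mathrm{Var}(X|Y)^2$ [20]. The second is at least $-\frac12\mathbb E(X-\mathbb EX)^4$. Hence
$$\tfrac12\beta\Gamma(q)-C\beta^2(1-q)^2\le\mathcal I_t(q)\le\tfrac12\beta\Gamma(q).$$
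By (9), the argument for (11) applies to (6) with $\rho^2=1-q$. We compare with $1-q=\min(1,1/\tau)$ and use $\Gamma(q)\le L^2(1-q)$. This shows that the minimizer has $\tau(1-q)\le C$, and that
$$I(t)\ge\alpha_D\big(\tfrac12\log_+\tau-C\big),\qquad0\le\alpha_Di(\tau)-I(t)\le C\alpha_D^2.\tag{20}$$

We turn to $t_g$. The minimizer defining $u_0(\kappa)$ may be taken with $\rho\le R$. Otherwise (10) and (12), with $\tau=1/u_0$, show that a trial point does at least as well. Triples with $\beta=0$ then give $t_g\le u_0(\kappa)$.

Conversely, for an admissible triple with $\beta>0$, concavity and (10) give
$$\mathcal E\ge\frac2\beta\big[\mathcal K(2\beta)-\mathcal K(\beta)\big]\ge d-C\beta\rho^4\ge(1-C\alpha_D)\,d .$$
The last step uses $d\ge2c_1\rho^2/R^2$. Since $\mathcal S\ge\alpha_Ds$, we obtain
$$(1-C\alpha_D)\,u_0(\kappa)\le t_g\le u_0(\kappa)\le2L^2e^{-2\kappa}.\tag{21}$$

### E.2 Asymptotics of $k$, $i$ and $u_0$

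As $\tau$ or $\kappa$ tends to infinity, the minimizers have $\rho\to0$ and $q\to1$. This follows from $d\ge2c_1\rho_1^2$ and $\Gamma(q)\ge c(1-q)$. In this limit, Taylor expansion gives
$$d\sim vr+(1-m)^2\,\mathbb E[a^2g'(a)^2],\qquad s=-\tfrac12\log r+o(1),\qquad\Gamma(q)\sim v(1-q).$$
Minimizing,
$$k(\tau)=\tfrac12\log(v\tau)+\tfrac12+o(1),\qquad i(\tau)=\tfrac12\log(v\tau)+o(1),\qquad u_0(\kappa)\sim ve^{-2\kappa}.\tag{22}$$

Both $k$ and $i$ are concave, increasing and at most $C\tau$. By (22), their slopes in $\log\tau$ are bounded below on every half-line $\tau\ge\tau_0>0$. Thus (19)–(21) give the three expansions in Theorem 5. Combining them with (22) proves Theorem 6(b).

### E.3 Ordering

By (20), $t_c\ge e^{-2\kappa}/(C\alpha_D)$. With (21), this gives $t_g\le C\alpha_Dt_c<t_c$.

Let $(m,r)$ attain $k(\tau)$, and put $q=m^2/(m^2+r)$ and $X=ma+\sqrt r\,y$. Then
$$s\ge-\tfrac12\log(1-q),\qquad d=\Gamma(q)+\mathbb E\big(\mathbb E[g(a)|X]-g(X)\big)^2 .$$
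Using this $q$ in the definition of $i$ gives
$$k(\tau)-i(\tau)\ge\frac q2+\frac\tau2\,\mathbb E\big(\mathbb E[g(a)|X]-g(X)\big)^2 .$$
The first term is positive if $m\ne0$, and the second is positive if $m=0$.

The continuous function $k-i$ tends to $\frac12$ as $\tau\to\infty$. It is asymptotic to $\frac\tau2\mathrm{Var}\,g(a)$ as $\tau\to0$. Hence $k-i\ge c\min(\tau,1)$. By (19) and (20), $K(1/t)>I(t)$ for all $t$ when $\alpha_D<\alpha_0$. This gives $t_c<t_o$. ∎

## Appendix F. Large Training Sets: Proof of Theorem 6(a)

Here $\alpha_D<1$ is fixed, and constants may depend on it. Put $a_i=F_i\cdot z_0/\sqrt D$ and $A=\mathrm{diag}(g'(a_i))F/\sqrt D$. Write $A_S$ for the submatrix with rows in $S$.

### F.1 The Jacobian

An $M\times D$ Gaussian matrix has smallest singular value at least $\sqrt M-\sqrt D-x$, except with probability $e^{-x^2/2}$ [21]. A union bound gives $\eta_0>0$ such that, w.h.p., every set of at least $(1-2\eta_0)N$ rows of $F$ has smallest singular value at least $c\sqrt N$.

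Discard a fraction at most $\eta_0$ of the rows, those with large $|a_i|$. It follows that $A_S^\top A_S$ has spectrum in a fixed interval $[c,C]$ whenever $|S^c|\le\eta_0N$. For such $S$,
$$0\le\log\det A^\top A-\log\det A_S^\top A_S\le C|S^c|.\tag{23}$$

The restriction of $F$ to $z_0^\perp$ is independent of $(a_i)$, and one column does not affect normalized log-determinants. The Shannon transform formula for weighted Wishart matrices [22] therefore gives, for $\gamma>0$,
$$\frac1N\log\det(I+\gamma A^\top A)\to\min_{x>0}\Big\{\mathbb E\log\big(1+\gamma x\,g'(a)^2\big)+\alpha_D(x-1-\log x)\Big\}.$$
Rescale $x$ by $\gamma$, subtract $\alpha_D\log\gamma$ and let $\gamma\to\infty$. The lower spectral bound justifies this limit, and gives $D^{-1}\log\det A^\top A\to\Lambda$.

### F.2 Small Balls

Define $J_\infty(u)=\frac{\alpha_D}2\big(\log\frac{\alpha_D}u+\Lambda\big)$. We claim that for every $\eta>0$ there is $u_1>0$ such that, for each $u\le u_1$,
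$$|J_N(u)-J_\infty(u)|\le\eta\quad\text{w.h.p.}\tag{24}$$

The ellipsoid $|A(z-z_0)|^2\le Nu$ has volume $(2\pi e\,u/\alpha_D)^{D/2}e^{-D\Lambda/2+o(D)}$. On it, the Gaussian density is $(2\pi e)^{-D/2}e^{O(\sqrt u)D+o(D)}$. So its Gaussian measure has rate $J_\infty(u)+O(\sqrt u)$. We compare it with $\{U\le u\}$, writing $\delta_i=F_i\cdot(z-z_0)/\sqrt D$ and fixing a small $\varepsilon>0$.

Take $z$ uniform in the ellipsoid of level $(1-\varepsilon)u$. W.h.p. all rows satisfy $|F_i|^2\le2D$, so $\mathbb E_z\delta_i^4\le Cu^2$. At least half of this ellipsoid therefore has $\sum_i\delta_i^4\le CNu^2$. There, Taylor's formula gives $\sqrt U\le\sqrt{(1-\varepsilon)u}+Cu\le\sqrt u$ for small $u$. This proves the upper bound on $J_N$.

For the lower bound, choose $T$ with $\mathbb P(|a|>T)<\varepsilon$. Choose $x_0>0$ such that
$$|g(a+x)-g(a)|\ge(1-\varepsilon)g'(a)|x|\qquad\text{for }|a|\le T,\ |x|\le x_0 .$$
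By monotonicity, the left side is at least some $c_\varepsilon>0$ when $|a|\le T$ and $|x|>x_0$. If $U\le u\le\varepsilon c_\varepsilon^2$, then at most $\varepsilon N$ indices have $|a_i|\le T$ and $|\delta_i|>x_0$.

Hence $(1-\varepsilon)^2|A_S(z-z_0)|^2\le Nu$ for some $S$ with $|S^c|\le2\varepsilon N$. There are $e^{O(\varepsilon\log(1/\varepsilon))N}$ such sets, and (23) controls the volume of each of these ellipsoids. Taking $\varepsilon$ small proves (24).

### F.3 The Three Times

Let $t_*=e^{\Lambda-2\kappa}$, so that $J_\infty(\alpha_Dt_*)=\alpha$.

**Collapse.** Put $x=\beta(1-q)$ in (6), so that
$$I(t)=\frac{\alpha_D}2\log\beta+\min_{0<x\le\beta}\Big\{\frac{\alpha_D}2\Big(-\log x-1+\frac x\beta\Big)+\mathcal I_t(1-x/\beta)\Big\}.$$
Choose $T$ in (9) with $p_T^2>\alpha_D$. Then the minimizing $x$ stays in a compact subset of $(0,\infty)$ as $\beta\to\infty$. By (8), $\mathcal I_t(1-x/\beta)\to\frac12\mathbb E\log(1+xg'(a)^2)$ locally uniformly. Thus $I(t)=\frac{\alpha_D}2(\log\beta+\Lambda)+o(1)$, and $t_c\sim t_*$.

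**Onset.** Take $t=xt_*$ with $x$ fixed. The function $J_\infty(u)+u/2t$ is minimal at $u=\alpha_Dt$, where it equals $\alpha+\frac{\alpha_D}2\log(e/x)$.

Distances $u>u_1$ cost at least $u_1/2t\gg\alpha$. By monotonicity of $J_N$, (24) holds uniformly on compact sets up to a further error $\eta$, and very small $u$ have $J_N(u)>2\alpha$.

Now apply Lemma 1 with $\eta$ small and $\alpha$ large. If $x<e$, it gives $w_1(\xi^1,t)\to1$. If $x>e$, the minimizer has $J_\infty<\alpha$, and it gives $w_1(\xi^1,t)\to0$. Hence $t_o\sim e\,t_*$.

**Generalization.** Write $t=x\alpha_Dt_*$ and $u=w\alpha_Dt_*$. We rearrange as in (7) and use Lemma 1 with (24). For large $\alpha$ and then large $N$, up to an error $O(\eta)$ on compact sets of $t$,
$$\mathcal L_N(t)=\alpha+\tfrac12\log(2\pi e\,\alpha_Dt_*)+\min_{w\ge1}\Big[\frac{1-\alpha_D}2\log w+\tfrac12\theta(w/x)\Big],$$
as far as distances $u\le u_1$ are concerned.

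Distances $u>u_1$ give a value of at least $\frac12\log(2\pi e\,u_1)$. They cannot contribute at the optimum, because $\alpha+\frac12\log t_*=\alpha-\kappa+\Lambda/2\to-\infty$. The minimizers stay in a compact set, as in the proof of Theorem 4.

The minimum over $w$ vanishes at $x=1$ and is bounded away from zero outside every neighbourhood of $1$. Letting $\eta\to0$ gives $t_g\sim\alpha_Dt_*$. ∎

## References

[1] Y. Song, J. Sohl-Dickstein, D. P. Kingma, A. Kumar, S. Ermon, B. Poole. Score-based generative modeling through stochastic differential equations. ICLR (2021).

[2] G. Biroli, T. Bonnaire, V. de Bortoli, M. Mézard. Dynamical regimes of diffusion models. Nat. Commun. 15, 9957 (2024).

[3] B. Derrida. Random-energy model: an exactly solvable model of disordered systems. Phys. Rev. B 24, 2613 (1981).

[4] C. Lucibello, M. Mézard. Exponential capacity of dense associative memories. Phys. Rev. Lett. 132, 077301 (2024).

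[5] B. Achilli, L. Ambrogioni, C. Lucibello, M. Mézard, E. Ventura. Memorization and generalization in generative diffusion under the manifold hypothesis. arXiv:2502.09578.

[6] S. Goldt, M. Mézard, F. Krzakala, L. Zdeborová. Modeling the influence of data structure on learning in neural networks: the hidden manifold model. Phys. Rev. X 10, 041044 (2020).

[7] A. J. George, R. Veiga, N. Macris. Analysis of diffusion models for manifold data. arXiv:2502.04339.

[8] J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. PNAS 116, 5451 (2019).

[9] H. Hunt, M. Kamb, S. Ganguli. An exact information theory of generalization phase transitions in Bayesian diffusion models. arXiv:2607.08041.

[10] G. Biroli, M. Mézard. Kernel density estimators in large dimensions. arXiv:2408.05807.

[11] M. Talagrand. *Mean Field Models for Spin Glasses*, Vol. I. Springer (2011).

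[12] M. Shcherbina, B. Tirozzi. Rigorous solution of the Gardner problem. Commun. Math. Phys. 234, 383 (2003).

[13] OpenAI. The free energy of the spherical random perceptron. Preprint (2026).

[14] H.-B. Chen, J.-C. Mourrat. On Hamilton-Jacobi equations and perceptron models. arXiv:2611.20870.

[15] F. Camilli, P. Contucci, F. Gerace, E. Mingione. Free energy of single-layer neural networks: general bounds beyond convexity and an exact Gaussian-mixture formula. arXiv:2612.04281.

[16] A. Dembo, I. Kontoyiannis. Source coding, large deviations, and approximate pattern matching. IEEE Trans. Inf. Theory 48, 1590 (2002).

[17] T. S. Han, S. Verdú. Approximation theory of output statistics. IEEE Trans. Inf. Theory 39, 752 (1993).

[18] R. Gheissari, A. Jagannath. On the spectral gap of spherical spin glass dynamics. Ann. Inst. H. Poincaré Probab. Statist. 55, 756 (2019).

[19] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer (2014).

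[20] D. Guo, Y. Wu, S. Shamai, S. Verdú. Estimation in Gaussian noise: properties of the minimum mean-square error. IEEE Trans. Inf. Theory 57, 2371 (2011).

[21] K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I (2001).

[22] A. M. Tulino, S. Verdú. *Random Matrix Theory and Wireless Communications*. Now Publishers (2004).
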